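\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\PSL}{\mathrm{PSL}}

\title{Maximal Subgroups of Thompson's Group $T$ and Groups of Fibonacci Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the maximal subgroups of Thompson's group $T$ that are not closed in the sense of Golan and Sapir. Apart from the centralizers of elements of prime order, they correspond to the central elements of certain cyclic extensions of groups of Fibonacci type. We then prove that all of them are finitely generated, and we determine which ones are finitely presented. In particular, $T$ has infinitely many pairwise non-isomorphic maximal subgroups that are finitely generated but not finitely presented, whereas Thompson's group $F$ has none. We also show that the maximal subgroups of $T$ containing $\PSL_2(\Z)$ are indexed by the primes $p$ and map onto the triangle groups of type $(2,3,p)$.
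\end{abstract}

\maketitle

\section*{Introduction}

In \cite{GolanSapir} G. Golan and M. Sapir introduced the closed subgroups of Thompson's group $F$. By \cite{GolanGen}, a subgroup $H$ is closed exactly when it contains every element of $F$ that agrees piecewise with elements of $H$. This notion has become the main tool in the study of the maximal subgroups of $F$. Answering Problem 5.11 of \cite{GolanSapir}, Golan proved in \cite{GolanMax} that every maximal subgroup of infinite index in $F$ is closed. In Problem 8.8 of that article she asked whether the finitely generated maximal subgroups of $F$ are finitely presented, and in \cite{GolanFin} she recently showed that they are even of type $F_\infty$.

Maximal subgroups of Thompson's group $V$ were constructed by Belk, Bleak, Quick and Skipper as stabilizers of type systems \cite{BBQS}, and the same authors proved that $T$ is maximal in $V$ \cite{BBQS2}. Matui \cite{Matui} has described the maximal subgroups of $V$ that are closed in the analogous sense. For Thompson's group $T$ the machinery of closures was set up by Nikkel and Ren \cite{NikkelRen}, but to our knowledge neither of the two questions above had been answered for this group.

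\medskip
In this paper we show that both answers are negative for $T$, and we find all of its maximal subgroups that are not closed. They turn out to be governed by a classical family of cyclically presented groups. For a prime $p$ and a nonzero $k\in\Z/p$, let
\[ G_{p,k}:=\langle\, x_i \ (i\in\Z/p) \mid x_i=x_{i+1}x_{i+k}\,\rangle, \qquad E_{p,k}:=G_{p,k}\rtimes \Z/p, \]
where $\Z/p$ acts by shifting the indices. For instance, $G_{p,2}$ is a Fibonacci group and $G_{p,-1}$ is a Sieradski group.

\medskip
\noindent\textbf{Main Theorem.}
{\itshape Up to conjugacy, and without repetitions, the maximal subgroups of $T$ that are not closed are:
\begin{enumerate}
\item the centralizer $C(p)$ of an element of order $p$, for each prime $p$;
\item a group $M(p,k,z)$, for each prime $p$, each nonzero $k\in\Z/p$ and each element $z$ of the center of $E_{p,k}$.
\end{enumerate}
All of these groups are finitely generated, and each $C(p)$ is of type $F_\infty$. The group $M(p,k,z)$ maps onto $E_{p,k}/\langle z\rangle$. It is of type $F_\infty$ if $k=1$, if $p\leq5$, or if $p=7$ and $k\in\{2,4\}$. In every other case it is not of type $FP_2$, hence it is not finitely presented.}

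\medskip
The maximal subgroups of $T$ thus behave very differently from those of $F$. For $p\geq11$ and $k\neq\pm1$, the group $M(p,k,z)$ is a finitely generated maximal subgroup of the simple group $T$ that is not finitely presented and has a non-elementary hyperbolic quotient. The closest relatives of our two families live in $V$: they are the stabilizers of type systems, and the centralizer of an involution whose maximality was noticed by Hyde (see \cite{BBQS} for both). We do not attempt to classify the closed maximal subgroups of $T$, among which are the stabilizers of points.

\medskip
We also prove that two of the groups $M(p,k,z)$ are isomorphic only when an automorphism of $T$ takes one to the other. Moreover, viewing $T$ as the group of piecewise $\PSL_2(\Z)$ homeomorphisms of the projective line, we show that $\PSL_2(\Z)$ lies in exactly one maximal subgroup for each prime $p$, which consists of the maps whose pieces are all congruent modulo $p$.

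\medskip
The sections are arranged in the following way. Sections \ref{sec_T} and \ref{sec_fib} collect what we need about $T$ and about the groups $G_{p,k}$. In Section \ref{sec_thick} we study the subgroups whose closure is all of $T$, and the centralizers appear. In Section \ref{sec_M} we build the groups $M(p,k,z)$ and complete the classification. Section \ref{sec_fg} proves finite generation, and Section \ref{sec_fp} decides finite presentability. Section \ref{sec_iso} is about isomorphisms, and Section \ref{sec_modular} is about the modular group.

\section{\texorpdfstring{Thompson's group $T$ and its closed subgroups}{Thompson's group T and its closed subgroups}}\label{sec_T}

In this section we fix our notation and state the results about the circle that we will use. The basic facts about Thompson's groups are proved in \cite{CFP}.

Let $D$ be the set of dyadic points of $S^1=\R/\Z$. A \textbf{dyadic map} is an orientation-preserving piecewise affine homeomorphism that takes dyadic points to dyadic points, whose breakpoints are dyadic and whose slopes are powers of $2$. Any two intervals with dyadic endpoints are related by a dyadic map. The groups $T$ and $F$ consist of the dyadic maps of $S^1$ and of $[0,1]$, respectively. We compose from right to left. The \textbf{support} of a homeomorphism is the closure of the set of points that it moves.

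A \textbf{cell} is an interval $[a/2^n,(a+1)/2^n]$ of $S^1$ with $n\geq1$, and $n$ is its \textbf{depth}. We identify cells with nonempty binary words, in such a way that $u0$ and $u1$ are the left and right halves of $u$. These two halves are \textbf{siblings}. Two adjacent cells that meet at the midpoint of $w$ have the form $(w01^a,w10^b)$ with $a,b\geq0$. In particular, if the left one ends in $0$ and the right one ends in $1$, then they are siblings.

We write $g\colon u\to v$ when $g$ maps the cell $u$ affinely onto the cell $v$. In this case $g\colon uw\to vw$ for every word $w$. Each element of $T$ maps every sufficiently deep cell affinely onto a cell. A \textbf{chain} is a finite sequence of cells with disjoint interiors, each of which starts where the previous one ends. Given $H\leq T$, two chains $(u_1,\dots,u_m)$ and $(v_1,\dots,v_m)$ are \textbf{$H$-equivalent} if there is an $h\in H$ such that $h\colon u_j\to v_j$ for all $j$. Any two cells are $T$-equivalent.

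The group $T$ is simple, and it is of type $F_\infty$ by \cite{Brown}. The group $F$ is generated by the two elements
\begin{equation}\label{eq_Fgen}
(0,10,11)\to(00,01,1),\qquad (0,10,110,111)\to(0,100,101,11),
\end{equation}
and each of its nontrivial normal subgroups contains all the elements whose support lies in the open interval $(0,1)$.

\begin{definition}
The \textbf{closure} $\Cl(H)$ of $H\leq T$ is the group of those $g\in T$ for which $S^1$ can be subdivided into finitely many cells, on each of which $g$ agrees with an element of $H$. We say that $H$ is \textbf{closed} if $\Cl(H)=H$, and that it is \textbf{thick} if $\Cl(H)=T$.
\end{definition}

Since $H\leq\Cl(H)\leq T$, a maximal subgroup fails to be closed if and only if it is thick. A thick subgroup $H$ has the same orbits as $T$, so its orbits are dense and it is transitive on $D$. Hence its \textbf{slope group}
\[ \Lambda(H):=\big\{\big(\log_2h'(y^-),\log_2h'(y^+)\big) \;\big|\; h\in H,\ h(y)=y\big\}\leq\Z^2 \]
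does not depend on the point $y\in D$. Thickness also implies that $\Lambda(H)$ projects onto both factors of $\Z^2$.

A group of homeomorphisms of $S^1$ is \textbf{micro-supported} if every cell contains the support of one of its nontrivial elements. It is \textbf{extremely proximal} if it can map every closed arc other than $S^1$ into every nonempty open set.

\begin{theorem}[Section 5.2 of \cite{Ghys}]\label{thm_ghys}
A group of orientation-preserving homeomorphisms of $S^1$ all of whose orbits are dense either is extremely proximal, or commutes with a nontrivial orientation-preserving homeomorphism of finite order.
\end{theorem}

\begin{theorem}[Brin \cite{Brin}]\label{thm_brin}
The normalizer of $T$ in the group of all homeomorphisms of $S^1$ is generated by $T$ and the reflection $y\mapsto-y$.
\end{theorem}

\section{Groups of Fibonacci type}\label{sec_fib}

In this section we recall what is known about $G=G_{p,k}$, and we show that its elements can be handled with positive words only. We let $s$ be the generator of $\Z/p$ in $E=E_{p,k}$ such that $sx_is^{-1}=x_{i+1}$, and we put $x:=x_0$. The relation $x_0=x_1x_k$ then reads
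\begin{equation}\label{eq_rel}
x=s\,x\,s^{k-1}\,x\,s^{-k}.
\end{equation}

The groups of Fibonacci type $G_n(m,l)=\langle x_i\ (i\in\Z/n)\mid x_ix_{i+m}=x_{i+l}\rangle$ go back to \cite{JM}, and our $G_{p,k}$ is $G_p(k-1,-1)$. The next statement sums up the work of many authors, notably \cite{GH}, and a few of its small cases rest on machine computations.

\begin{theorem}[Corollary B, Section 2 and Table 1 of \cite{CW}]\label{thm_CW}
The group $G_{p,k}$ is finite if $k=1$, if $p\leq5$, or if $p=7$ and $k\in\{2,4\}$. In the other cases it is infinite, and more precisely it is:
\begin{itemize}
\item the fundamental group of a closed aspherical $3$-manifold, if $p\geq7$ and $k=-1$;
\item virtually $\Z^8$, if $p=7$ and $k\in\{3,5\}$;
\item non-elementary hyperbolic, if $p\geq11$ and $k\neq\pm1$.
\end{itemize}
In particular, $G_{p,k}$ is always of type $F_\infty$.
\end{theorem}

A \textbf{positive word} is a nonempty word $W$ in the letters $x_i$, and $\overline W$ denotes its value in $G$. We draw $W$ as a row of unit intervals, one for each letter. To \textbf{split} a letter $x_i$ is to replace it with $x_{i+1}x_{i+k}$, halving its interval. An \textbf{expansion} of $W$ is the result of finitely many splittings. A \textbf{diagram} $a\colon W\to W'$ is a homeomorphism between the two rows that maps the intervals of some expansion of $W$ affinely onto those of some expansion of $W'$, preserving the letters. Two expansions of the same word have a common expansion, so diagrams form a groupoid under composition. The group of diagrams $W\to W$ is the diagram group with base $W$ over the defining presentation of $G$, in the sense of Guba and Sapir (see Section 2 of \cite{GolanFin}).

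The following lemma is close to results of \cite{CRRT} on Fibonacci semigroups.

\begin{lemma}\label{lem_semigroup}
Every element of $G$ is the value of a positive word. Two positive words have the same value if and only if there is a diagram between them.
\end{lemma}

\begin{proof}
Let $S$ be the semigroup with generators $x_i$ and relations $x_i=x_{i+1}x_{i+k}$. Two positive words are equal in $S$ exactly when there is a diagram between them. It is therefore enough to show that $S$ is a group, because then the natural map $S\to G$ is an isomorphism.

Write $U\preceq V$ if $V\in US$. This relation is transitive and $x_{i+1}\preceq x_i$, so $x_i\preceq x_j$ for all $i$ and $j$. If $W\preceq x_j$ for all $j$, then
\[ x_iW\preceq x_ix_{i-1+k}=x_{i-1}\preceq x_j \]
for all $i$ and $j$. By induction on the length of $W$ we find that $WS=S$ for every $W\in S$. Since $k$ generates $\Z/p$, the mirror argument gives $SW=S$. Hence $S$ is a group.
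\end{proof}

\section{Thick subgroups}\label{sec_thick}

In this section we prove that the only thick maximal subgroups with slope group $\Z^2$ are the centralizers $C(p)$. Throughout, $H$ is a thick subgroup of $T$ and $\sim$ denotes $H$-equivalence.

\subsection{Transitivity on deep cells}

We begin with an observation about reduced tree pair diagrams.

\begin{lemma}\label{lem_reduced}
Let $g\in T$ be nontrivial and supported in a cell. Then this cell has subdivisions into chains $(u_1,\dots,u_m)$ and $(v_1,\dots,v_m)$ such that $g\colon u_j\to v_j$ for all $j$ and, for some $i$, the cells $u_i,u_{i+1}$ are siblings while $v_i,v_{i+1}$ are not.
\end{lemma}

\begin{proof}
Choose the two subdivisions with $m$ as small as possible. Then $m\geq2$, and the sibling of a deepest $u_j$ also occurs in the first chain. If the images of these two cells were siblings, we could merge both pairs and decrease $m$.
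\end{proof}

\begin{proposition}\label{prop_cells}
If $H$ is thick and micro-supported, then there is an $n$ such that all cells of depth greater than $n$ are $H$-equivalent.
\end{proposition}

\begin{proof}
Since $H$ is thick, for any two cells $u$ and $v$ we have $uw\sim vw$ for all sufficiently long words $w$. Choose $n$ so that this holds whenever $u$ and $v$ have depth at most $2$ and $w$ has length at least $n$. Call a cell deep if its depth is greater than $n$. By the choice of $n$, deleting the first letter of a word of length at least $n+2$ does not change its class, and $0w\sim1w$ when $w$ has length $n$. So the class of a deep cell only depends on its last $n$ letters.

Let $j\geq0$ be the least number such that the class of a deep cell only depends on its last $j$ letters, and suppose that $j\geq1$. By minimality, there is a word $w$ of length $j-1$ such that no deep cell ending in $0w$ is equivalent to a deep cell ending in $1w$. Now, if $u\sim v$ then $uw\sim vw$, so equivalent deep cells have the same last letter.

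Apply Lemma \ref{lem_reduced} to a nontrivial element of $H$ supported in a deep cell. Since $u_i$ ends in $0$ and $u_{i+1}$ ends in $1$, the same is true of $v_i$ and $v_{i+1}$. These are then siblings, which is a contradiction. Hence $j=0$.
\end{proof}

\subsection{\texorpdfstring{Thick subgroups with slope group $\Z^2$}{Thick subgroups with full slope group}}

The next result plays the role that Golan's generation criterion \cite{GolanGen} plays for $F$.

\begin{theorem}\label{thm_allgerms}
If $H$ is thick and $\Lambda(H)=\Z^2$, then either $H=T$ or $H$ centralizes an element of $T$ of prime order.
\end{theorem}

\begin{proof}
The hypotheses imply that every $g\in T$ agrees with some element of $H$ on a neighborhood of any given point.

Suppose that $H$ commutes with a nontrivial orientation-preserving homeomorphism $\theta$ of finite order. If $g$ agrees with $h\in H$ near $y$, then $\theta g\theta^{-1}$ agrees with $h$ near $\theta(y)$. So $\theta T\theta^{-1}\leq T$, and equality holds because $\theta$ has finite order. Then $\theta\in T$ by Theorem \ref{thm_brin}, and a power of $\theta$ has prime order.

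By Theorem \ref{thm_ghys} we may now assume that $H$ is extremely proximal, and we will prove that $H=T$. Since $(0,1)\in\Lambda(H)$, some nontrivial element of $H$ fixes an arc pointwise, so $H$ is micro-supported. By Proposition \ref{prop_cells} there is a cell $c$ all of whose subcells are equivalent. From now on we only consider chains inside $c$. Apply Lemma \ref{lem_reduced} to a nontrivial element of $H$ supported in $c01$, and keep the notation $u_j$, $v_j$ and $i$ of that lemma. We also put $u_0=v_0=c00$ and $u_{m+1}=v_{m+1}=c1$.

For a chain of length at least $2$, let $\lambda$ be the operation that replaces the first cell with its right half, and let $\rho$ be the one that replaces the last cell with its left half. These operations commute and respect $\sim$. We call the chains $\lambda^a\rho^bU$ the \textbf{trims} of $U$. Cutting the $j$-th cell of a chain in half respects $\sim$ as well.

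Let $\ell\geq2$, and if $\ell>2$ assume that all chains of length $\ell-2$ are equivalent. We claim that there is a chain $\Omega_\ell$ of length $\ell$ such that $\lambda\Omega_\ell\sim\Omega_\ell\sim\rho\Omega_\ell$ and such that, for chains $U$ of length $\ell$,
\begin{equation}
\text{if } U\sim\lambda^a\rho^bU \text{ for some } a,b\geq1, \text{ then } U\sim\Omega_\ell. \tag{$\star$}
\end{equation}
First, any two chains $U$ and $V$ of length $\ell$ have equivalent trims. Indeed, some $h\in H$ takes the $\ell-2$ inner cells of $U$ affinely to those of $V$ (if $\ell=2$, it takes the point where the two cells of $U$ meet to the corresponding point of $V$), and $h$ maps $\lambda^a\rho^bU$ to a trim of $V$ when $a$ and $b$ are large. Next, since $\Lambda(H)$ contains $(0,-1)$ and $(-1,0)$, there are chains $U_+$ and $U_-$ of length $\ell$, made of very small cells, such that $U_+\sim\rho U_+$ and $U_-\sim\lambda U_-$. Each of these two properties passes to trims and to equivalent chains. So a trim of $U_+$ that is equivalent to a trim of $U_-$ has both, and we call it $\Omega_\ell$. Finally, every $U$ has a trim equivalent to $\Omega_\ell$, and then so are all further trims. A chain as in $(\star)$ is equivalent to $\lambda^{ra}\rho^{rb}U$ for every $r\geq1$, which proves the claim.

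\smallskip
\textit{Chains of length $2$.}\\
Every such chain is a trim of a pair of siblings, so it is equivalent to some $P_{a,b}:=(c01^a,c10^b)$. Either $v_i$ ends in $1$ or $v_{i+1}$ ends in $0$, and by symmetry we may assume the former. From $(u_i,u_{i+1})\sim(v_i,v_{i+1})$ we get $P_{0,0}\sim P_{a,b}$ with $a\geq1$. From $(u_{i-1},u_i)\sim(v_{i-1},v_i)$ we get $P_{a_1,b_1}\sim P_{a_2,0}$ with $b_1\geq1$. Hence, for large $r$,
\[ P_{0,0}\sim P_{ra,\,rb}\sim P_{ra-a_2+a_1,\;rb+b_1}, \]
and both indices on the right are positive. By $(\star)$ we have $P_{0,0}\sim\Omega_2$, so all chains of length $2$ are equivalent.

\smallskip
\textit{Chains of length $3$.}\\
Let $A:=(c0,c10,c11)$ and $B:=(c00,c01,c1)$. By the previous step, every chain of length $3$ whose last two cells are siblings is equivalent to $A$, and every one whose first two cells are siblings is equivalent to $B$. In particular $\lambda A\sim A$ and $\rho B\sim B$. Moreover,
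\[ A\sim(u_{i-1},u_i,u_{i+1})\sim(v_{i-1},v_i,v_{i+1}). \]
If $v_i$ ends in $0$, the last chain is equivalent to $\rho^bA$, where $b\geq1$ because $v_i$ and $v_{i+1}$ are not siblings. If $v_i$ ends in $1$, it is equivalent to some $\lambda^aB$, and then $\rho A\sim A$. In both cases $(\star)$ gives $A\sim\Omega_3$. The mirror argument, applied to $(u_i,u_{i+1},u_{i+2})$, gives $B\sim\Omega_3$.

\smallskip
\textit{Chains of length $4$.}\\
Let $X$, $Y$ and $Z$ be the chains obtained from $A$ by halving its middle, last and first cell, respectively. Since $\lambda A\sim A\sim\rho A$, we have $\lambda X\sim X\sim\rho X$, as well as $\lambda Y\sim Y$ and $\rho Z\sim Z$. The chain $Z$ is also obtained from $B$ by halving its last cell, so $Y\sim Z$. By $(\star)$ we conclude that $X\sim\Omega_4\sim Y$.

\smallskip
The equivalences $A\sim B$ and $Y\sim X$ provide two elements of $H$ that preserve $c$ and act on it as the generators \eqref{eq_Fgen} of $F$. So the elements of $H$ supported in $c$ form a nontrivial normal subgroup of the copy of $F$ supported in $c$. Therefore $H$ contains every element of $T$ supported in the interior of $c$. By extreme proximality, it contains every element of $T$ whose support is not $S^1$. These elements generate a nontrivial normal subgroup of $T$, so $H=T$.
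\end{proof}

For each prime $p$, the group $T$ has exactly one conjugacy class of subgroups $\langle\theta\rangle$ of order $p$, and the centralizer $C(p)$ of $\theta$ satisfies $C(p)/\langle\theta\rangle\simeq T$ (see \cite{GV}). In particular, $C(p)$ is of type $F_\infty$ and its center is $\langle\theta\rangle$.

\begin{corollary}\label{cor_centralizer}
The group $C(p)$ is a thick maximal subgroup of $T$ with slope group $\Z^2$.
\end{corollary}

\begin{proof}
Choose the generator $\theta$ with rotation number $1/p$. Let $g\in T$, and let $[y,y']$ be a short enough arc with dyadic endpoints. The restriction of $g$ to this arc extends to a dyadic map from $[y,\theta(y)]$ to $[g(y),\theta g(y)]$, and then equivariantly to an element of $C(p)$. So $C(p)$ is thick with slope group $\Z^2$, and so is any proper subgroup $H$ of $T$ that contains it. By Theorem \ref{thm_allgerms}, the group $H$ centralizes some $\theta'\in T$ of prime order. As $\theta\in H$, the element $\theta'$ lies in $C(p)$, and hence in its center. So $\langle\theta'\rangle=\langle\theta\rangle$ and $H=C(p)$.
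\end{proof}

\section{\texorpdfstring{The groups $M(p,k,z)$}{The groups M(p,k,z)}}\label{sec_M}

In this section we deal with the remaining slope groups. Let $\Lambda$ be a proper subgroup of $\Z^2$ that projects onto both factors. It is generated by $(1,k)$ and $(0,n)$ for some coprime integers $k$ and $n$ with $n\neq\pm1$. If $p$ is a prime that divides $n$, then $k$ is nonzero modulo $p$ and $\Lambda$ is contained in
\[ \Lambda_{p,k}:=\{(\alpha,\beta)\in\Z^2\mid\beta\equiv k\alpha \pmod p\}. \]
This subgroup has index $p$, and it determines both $p$ and $k\in\Z/p$. We now fix $p$ and $k$.

\subsection{\texorpdfstring{An action of $T$ on functions}{An action of T on functions}}

The \textbf{weight} $\omega(u)\in\Z/p$ of a binary word $u$ is its number of zeros plus $k$ times its number of ones. Given $g\in T$ and $y\in D$, choose adjacent cells $(u,u')$ that meet at $y$ and such that $g\colon u\to v$ and $g\colon u'\to v'$ for some cells $v$ and $v'$. The \textbf{jump} of $g$ at $y$ is
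\[ J(g,y):=\big(\omega(v')-\omega(u')\big)-\big(\omega(v)-\omega(u)\big). \]
It does not depend on the chosen cells. It vanishes if $y$ is interior to a cell that $g$ maps affinely onto a cell, so each $g$ has finitely many nonzero jumps. We also have the chain rule $J(gh,y)=J(g,h(y))+J(h,y)$. If $g$ fixes $y$ with left slope $2^\alpha$ and right slope $2^\beta$, then
\begin{equation}\label{eq_jump}
J(g,y)=k\alpha-\beta .
\end{equation}

By the chain rule, $T$ acts on the set of functions $f\colon D\to\Z/p$ through the formula
\[ (g\cdot f)(g(y)):=f(y)-J(g,y), \]
and this action preserves the set of finitely supported functions. We denote the stabilizer of $f$ by $M_f$. Thus
\[ M_f=\{g\in T\mid f(g(y))=f(y)-J(g,y)\text{ for all }y\in D\}, \]
and \eqref{eq_jump} shows that $M_f\neq T$.

\begin{proposition}\label{prop_fixed}
If $H$ is thick and $\Lambda(H)\leq\Lambda_{p,k}$, then $H\leq M_f$ for a unique finitely supported function $f$.
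\end{proposition}

\begin{proof}
Fix $y_0\in D$ and put $f(h(y_0)):=-J(h,y_0)$ for $h\in H$. By \eqref{eq_jump} and the chain rule this is a well-defined function on $D$, and it is fixed by $H$. Since $H$ is transitive on $D$, the functions fixed by $H$ are exactly those that differ from $f$ by a constant. So we only need to show that $f$ is constant outside a finite set.

We first prove that $M_f$ is micro-supported. Let $y\in D$, and let $h$ be the $p$-th power of an element of $H$ that fixes $y$ with left slope $1/2$. Choose a dyadic $y_1<y$ so close to $y$ that $h$ is affine on $[y_1,y]$. Let $h_1$ be the $p$-th power of an element of $H$ that fixes $y_1$ with right slope different from $1$. After possibly inverting $h_1$, we have $h_1(y)\in(y_1,y]$. Put $h_2:=hh_1h^{-1}$, $y_2:=h(y_1)$ and $y_3:=h_2(y)=hh_1(y)$, so that $y_1<y_2<y_3\leq y$. Define
\[ g:=\begin{cases} h_1&\text{on }[y_1,y_2],\\ h_1h_2^{-1}&\text{on }[y_2,y_3],\\ h^{-1}&\text{on }[y_3,y],\end{cases} \]
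and let $g$ be the identity elsewhere. The images of the three arcs are $[y_1,h_1(y_2)]$, $[h_1(y_2),h_1(y)]$ and $[h_1(y),y]$, so $g$ is a nontrivial element of $T$. When we cross $y_1$, $y_2$, $y_3$ and $y$, the formula for $g$ gets multiplied on the right by $h_1$, $h_2^{-1}$, $h_2h^{-1}h_2^{-1}$ and $h$, respectively. Each of these elements fixes the point being crossed, and its one-sided slopes there are powers of $2^p$. So, at every dyadic point, $g$ has the same value and the same jump as the element of $H$ with which it agrees just to the left of that point. Hence $g\in M_f$. The arc $[y_1,y]$ can be placed inside any cell, so $M_f$ is micro-supported.

By Proposition \ref{prop_cells}, all sufficiently deep cells are $M_f$-equivalent. If an element of $M_f$ maps $u\to v$, then it has no jump at the midpoint of $u$, so $f$ takes the same value at the midpoints of $u$ and $v$. All but finitely many dyadic points are midpoints of deep cells, and we are done.
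\end{proof}

\subsection{Frames and holonomy}

From now on $f$ is finitely supported. We lift cells, weights and $f$ periodically to $\R$. A cell is \textbf{regular} if $f$ vanishes on its interior. Subcells of regular cells are regular, and so are all sufficiently deep cells. The \textbf{label} of two adjacent regular cells $(u,u')$ that meet at $y$ is
\[ d(u,u'):=\omega(u')-\omega(u)+f(y). \]
Figure \ref{fig_labels} shows how labels change when a cell is halved.

\begin{figure}[h]\centering
\begin{tikzpicture}[scale=.95]
\draw (0,0)--(4.4,0);
\fill (0.7,0) circle (1.5pt) node[below=2pt]{$d$};
\fill (3.7,0) circle (1.5pt) node[below=2pt]{$d'$};
\node[above] at (2.2,0){$u$};
\draw[->] (4.9,0)--(5.6,0);
\draw (6.1,0)--(10.5,0);
\fill (6.8,0) circle (1.5pt) node[below=2pt]{$d+1$};
\fill (8.3,0) circle (1.5pt) node[below=2pt]{$k-1$};
\fill (9.8,0) circle (1.5pt) node[below=2pt]{$d'-k$};
\node[above] at (7.55,0){$u0$};
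\node[above] at (9.05,0){$u1$};
\end{tikzpicture}
\caption{The labels around a regular cell, before and after halving it.}
\label{fig_labels}
\end{figure}

\begin{lemma}\label{lem_frames}
There is a map $\varphi$ from the set of regular cells of $\R$ to $E$ such that
\[ \varphi(u0)=\varphi(u)\,s,\qquad \varphi(u1)=\varphi(u)\,sxs^{k-1},\qquad \varphi(u')=\varphi(u)\,xs^{d(u,u')}, \]
where the last equation holds for all adjacent regular cells $(u,u')$. It is unique up to left multiplication by an element of $E$. Moreover, $\varphi$ takes every value on the cells that lie in the interior of any given regular cell.
\end{lemma}

\begin{proof}
The maximal regular cells tile $\R$. Once $\varphi$ is chosen on one of them, the third equation defines it on the others, and the first two define it on their subcells. The third equation holds for the two halves of a regular cell, whose label is $k-1$. If it holds for $(u,u')$, then it clearly holds for $(u,u'0)$, and it holds for $(u1,u')$ because of \eqref{eq_rel}. So it always holds.

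By Lemma \ref{lem_semigroup}, the elements $s$ and $sxs^{k-1}$ generate $E$ as a monoid. Hence, for every regular cell $c$, the map $\varphi$ takes every value on the subcells of $c01$.
\end{proof}

We call $\varphi(u)$ the \textbf{frame} of $u$. By uniqueness, there is a $z\in E$ such that $\varphi(u+1)=z\varphi(u)$ for all regular $u$, where $u+1$ is the translate of $u$. We call $z$ the \textbf{holonomy} of $f$. Its conjugacy class does not depend on the choice of $\varphi$.

Let $f'$ be another finitely supported function, possibly equal to $f$, with labels $d'$, frames $\varphi'$ and holonomy $z'$. We say that a dyadic map $g$ between two intervals of $\R$ has \textbf{twist} $e\in E$ if $\varphi'(v)=e\varphi(u)$ whenever $g\colon u\to v$, with $u$ regular for $f$ and $v$ regular for $f'$. By Lemma \ref{lem_frames} it is enough to check this on the cells of one subdivision, and $g$ has a twist if and only if it preserves the labels of that subdivision. If $g\in T$ takes a pair $(u,u')$ that meets at $y$ to $(v,v')$, then
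\[ d'(v,v')-d(u,u')=J(g,y)+f'(g(y))-f(y). \]
The three terms on the right vanish at points interior to the cells of the subdivision. Therefore \emph{$g\cdot f=f'$ if and only if the lifts of $g$ to $\R$ have a twist.}

\begin{lemma}\label{lem_glue}
Let $u<u'$ be disjoint regular cells for $f$, and let $v<v'$ be disjoint regular cells for $f'$. If $\varphi'(v)=e\varphi(u)$ and $\varphi'(v')=e\varphi(u')$, then the affine maps $u\to v$ and $u'\to v'$ extend across the gap between $u$ and $u'$ to a dyadic map with twist $e$.
\end{lemma}

\begin{proof}
Subdivide the gap into regular cells $w_1,\dots,w_m$, and let $d_0,\dots,d_m$ be the labels of the chain $(u,w_1,\dots,w_m,u')$. Put $i_j:=d_0+\dots+d_{j-1}$ and $t:=d_0+\dots+d_m$, and let $W:=x_{i_1}\cdots x_{i_m}$. Then
\[ \varphi(u)^{-1}\varphi(u')=xs^{d_0}xs^{d_1}\cdots xs^{d_m}=x\,\overline W\,s^t. \]
The pair $(W,t)$ determines the labels. By Figure \ref{fig_labels}, halving $w_j$ splits the $j$-th letter of $W$ and does not change $t$.

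Define $(W',t')$ in the same way for $v$ and $v'$. By hypothesis $\overline W=\overline{W'}$ and $t=t'$. By Lemma \ref{lem_semigroup}, after subdividing both gaps further we have $W=W'$. The two chains now have the same labels, and we map one to the other cell by cell.
\end{proof}

\begin{corollary}\label{cor_local}
Let $u$ and $v$ be cells with the same frame in the interior of a regular cell $c$. Then some element of $M_f$ supported in $c$ maps $u\to v$. In particular, $M_f$ is micro-supported.
\end{corollary}

\begin{proof}
Let $(c^-,c,c^+)$ be a chain of regular cells. Apply Lemma \ref{lem_glue} to $c^-\to c^-$ and $u\to v$, and then to $u\to v$ and $c^+\to c^+$. We obtain a map of $c$ with twist $1$, which we extend by the identity to $S^1$.
\end{proof}

\begin{proposition}\label{prop_holonomy}
Let $u$ and $v$ be regular cells for $f$ and $f'$, respectively, and let $e:=\varphi'(v)\varphi(u)^{-1}$. There is a $g\in T$ with $g\cdot f=f'$ and with a lift that maps $u\to v$ if and only if $z'=eze^{-1}$. Consequently, holonomy is a bijection from the set of $T$-orbits of finitely supported functions to the set of conjugacy classes of $E$.
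\end{proposition}

\begin{proof}
The equality $z'=eze^{-1}$ is equivalent to $\varphi'(v+1)=e\varphi(u+1)$. If $g$ exists, then its lift has twist $e$ and maps $u+1\to v+1$, so the equality holds. Conversely, if it holds, we apply Lemma \ref{lem_glue} to $u\to v$ and $u+1\to v+1$ and extend the result periodically.

Since $e$ takes every value as $v$ varies, $f$ and $f'$ lie in the same orbit exactly when $z$ and $z'$ are conjugate. Finally, by Lemma \ref{lem_semigroup} any element of $E$ can be written as $xs^{d_1}\cdots xs^{d_m}$ with $m\geq2$. Subdivide $S^1$ into $m$ cells, and let $f$ be the function supported on their endpoints for which the labels are $d_1,\dots,d_m$. If the first cell is given the frame $1$, the holonomy is the given element.
\end{proof}

\subsection{The classification}

We can now tell which of the groups $M_f$ are thick.

\begin{theorem}\label{thm_maximal}
The group $M_f$ is thick if and only if the holonomy $z$ of $f$ is central in $E$. In this case:
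\begin{enumerate}
\item two chains of regular cells, neither of which covers $S^1$, are $M_f$-equivalent if they have the same labels;
\item $\Lambda(M_f)=\Lambda_{p,k}$;
\item $M_f$ is a maximal subgroup of $T$;
\item $M_f$ maps onto $E/\langle z\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $M_f$ is thick, and let $e\in E$. Choose regular cells with $\varphi(v)=e\varphi(u)$. For a long word $w$, a lift of some element of $M_f$ maps $uw\to vw$, and $\varphi(vw)=e\varphi(uw)$. So $e$ commutes with $z$ by Proposition \ref{prop_holonomy}. Conversely, if $z$ is central, the same proposition shows that all regular cells are $M_f$-equivalent, so $M_f$ is thick.

(1) Lift the two chains to $\R$. The map that takes $(u_1,\dots,u_m)$ to $(v_1,\dots,v_m)$ cell by cell has some twist $e$. Since $z$ is central, we have $\varphi(v_1+1)=e\varphi(u_1+1)$. We apply Lemma \ref{lem_glue} to $u_m\to v_m$ and $u_1+1\to v_1+1$, and we extend periodically.

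(2) One inclusion follows from \eqref{eq_jump}. The other follows from (1), because for a regular cell $w$ the label of $(w01^a,w10^b)$ is $k-1+b-ka$.

(3) Let $g\in T\setminus M_f$ and $H:=\langle M_f,g\rangle$. There is a $y\in D$ with $f(g(y))\neq f(y)-J(g,y)$. Choose $h\in M_f$ such that $hg$ fixes $y$. Then
\[ J(hg,y)=f(g(y))-f(y)+J(g,y)\neq0, \]
so $\Lambda(H)$ strictly contains $\Lambda_{p,k}$, which has prime index. Hence $\Lambda(H)=\Z^2$. An element that centralizes $H$ preserves the support of every element of $M_f$, so it is trivial by Corollary \ref{cor_local}. Theorem \ref{thm_allgerms} now gives $H=T$.

(4) The twist is a homomorphism from the group of lifts of elements of $M_f$ to $E$. It is surjective by Proposition \ref{prop_holonomy}, and it takes the translation by $1$ to $z$.
\end{proof}

\begin{definition}
If $z$ is central in $E_{p,k}$, we write $M(p,k,z)$ for the group $M_f$, where $f$ is any finitely supported function with holonomy $z$.
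\end{definition}

By Proposition \ref{prop_holonomy} this group exists and is well defined up to conjugacy in $T$.

\begin{theorem}\label{thm_classification}
Every maximal subgroup of $T$ that is not closed is conjugate to exactly one of the groups $C(p)$ and $M(p,k,z)$, and all of these groups are maximal and not closed.
\end{theorem}

\begin{proof}
The groups in the list are thick and maximal by Corollary \ref{cor_centralizer} and Theorem \ref{thm_maximal}. Let $M$ be any thick maximal subgroup. If $\Lambda(M)=\Z^2$, then $M$ is conjugate to some $C(p)$ by Theorem \ref{thm_allgerms}. Otherwise $\Lambda(M)$ lies in some $\Lambda_{p,k}$, so $M=M_f$ by Proposition \ref{prop_fixed}, and the holonomy of $f$ is central by Theorem \ref{thm_maximal}.

The groups $C(p)$ are distinguished by their centers. The slope group is invariant under conjugation, so it separates the two families and determines $p$ and $k$ in the second one. Lastly, if $M_f$ is thick and $gM_fg^{-1}=M_{f'}$, then $g\cdot f=f'$ by the uniqueness in Proposition \ref{prop_fixed}. So the two holonomies are conjugate, and being central they are equal.
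\end{proof}

\section{\texorpdfstring{The groups $M(p,k,z)$ are finitely generated}{The groups M(p,k,z) are finitely generated}}\label{sec_fg}

In this section we prove that $M=M_f=M(p,k,z)$ is finitely generated. First, a displacement argument in the manner of Epstein \cite{Epstein} gives a finitely generated subgroup that contains all commutators of elements with small support. Then we control what is left by a homomorphism that adds up local contributions. These two techniques are also combined in \cite{Tarocchi} to study the commutator subgroup of the Airplane rearrangement group. Our homomorphism counts the cells of a diagram, as in \cite{GubaSapir}, and its link with type $FP_3$ is analogous to a theorem of Cremanns and Otto \cite{CO}.

We fix $n\geq1$ such that all cells of depth $n$ are regular, and a cell $c$ of depth $n$. We denote by $K$ the group of elements of $M$ supported in $c$, and by $K_0$ the group of those supported in the interior of $c$.

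\subsection{A finitely generated subgroup containing the local commutators}

We start by choosing finitely many elements that reproduce the local behavior of $M$.

\begin{lemma}\label{lem_H}
There is a finitely generated subgroup $H\leq M$ such that:
\begin{enumerate}
\item all cells of depth at least $n$ are $H$-equivalent;
\item every element of $M$ agrees with some element of $H$ on a neighborhood of any given point;
\item every point is moved by elements of $H$ supported in arbitrarily small neighborhoods of that point.
\end{enumerate}
\end{lemma}

\begin{proof}
Using Theorem \ref{thm_maximal} and Corollary \ref{cor_local}, we choose the following generators in $M$:
\begin{itemize}
\item one element $c\to u$ for each cell $u$ of depth $n$ or $n+1$;
\item two elements that fix $0$ and whose slopes at $0$ generate $\Lambda(M)$;
\item an element $g$ supported in $c$ that maps $c01$ to a cell disjoint from $c01$;
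\item an element $h\colon(c0,c1)\to(c01^p,c10^p)$.
\end{itemize}
The first generators make each cell of depth greater than $n$ equivalent to a cell of smaller depth, and they make the cells of depth $n$ equivalent to each other. This gives (1). So $H$ is thick and $\Lambda(H)=\Lambda(M)$, which gives (2).

By (1), every cell $w$ of depth at least $n$ supports a conjugate of $g$ that moves all the points of $w01$. A point that is not dyadic lies in $w01$ for arbitrarily deep $w$, so (3) holds for it. The elements $h^jgh^{-j}$ show that (3) holds for the midpoint of $c$, and so it holds on all of $D$ by transitivity.
\end{proof}

\begin{lemma}\label{lem_displacement}
If $H$ is as in Lemma \ref{lem_H}, then $[K,K]\leq H$ and $M=\langle H,K_0\rangle$.
\end{lemma}

\begin{proof}
Let $N$ be generated by the elements of $H$ whose support is not $S^1$. Given a cover $\mathcal U$ of $S^1$ by proper open arcs, let $N_{\mathcal U}\leq N$ be generated by the elements of $H$ that are supported in a member of $\mathcal U$.

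By Lemma \ref{lem_H}(3), the elements of $N_{\mathcal U}$ supported in an open arc have no common fixed point in that arc, so they can push any of its points arbitrarily close to either end. It follows that $N_{\mathcal U}$ is extremely proximal: we first move the left endpoint of a closed arc into the target open set, and then we push the right endpoint towards it. So every generator of $N$ can be conjugated by $N_{\mathcal U}$ to an element supported in a member of $\mathcal U$. Hence $N_{\mathcal U}=N$.

Given $g\in M$, choose $\mathcal U$ so that $g$ agrees with an element of $H$ on each member. Then $gN_{\mathcal U}g^{-1}\leq N$. Thus $N$ is normal in $M$. If $g,g'\in K$, some $N$-conjugate of $g$ has support disjoint from $c$ and so commutes with $g'$. Therefore $[g,g']\in N\leq H$.

Finally, by Lemma \ref{lem_H}(2), each element of $M$ is the product of an element of $H$ and an element whose support is not $S^1$. The latter is $N$-conjugate into $K_0$.
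\end{proof}

\subsection{Counting splittings}

An element of $T$ supported in $c$ belongs to $M$ exactly when all of its jumps vanish, which means that it preserves the weights of deep cells. Give the cell $cw$ the letter $x_{\omega(w)}$. Then subdivisions of $c$ are expansions of the word $x_0$, and $K$ is the group of diagrams $x_0\to x_0$. If $U$ is the word that lies to the left of $cw$ in such an expansion, induction on the length of $w$ gives
\begin{equation}\label{eq_frame}
\varphi(cw)=\varphi(c)\,\overline U\,s^{\omega(w)}.
\end{equation}

Consider the cellular chains of the Cayley complex of $G$. The $\Z G$-module $\mathcal C_1$ is free abelian on the edges $\varepsilon(\gamma,i)$ from $\gamma$ to $\gamma x_i$. The module $\mathcal C_2$ is free abelian on the pairs $(\gamma,i)\in G\times\Z/p$, and
\[ \partial(\gamma,i)=\varepsilon(\gamma,i+1)+\varepsilon(\gamma x_{i+1},i+k)-\varepsilon(\gamma,i). \]
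Let $\Pi\leq\mathcal C_2$ be the kernel of $\partial$. Since $G$ is of type $FP_3$ by Theorem \ref{thm_CW}, the $\Z G$-module $\Pi$ is finitely generated (Section VIII.4 of \cite{BrownBook}).

If $a\colon W\to W'$ is a diagram and $U,V$ are possibly empty words in the letters $x_i$, we write $UaV\colon UWV\to UW'V$ for the diagram that extends $a$ by the identity on both sides. Let $\sigma_i\colon x_i\to x_{i+1}x_{i+k}$ be the diagram given by one splitting. Every diagram is a composition of diagrams $U\sigma_iV$ and of their inverses.

To the splitting $U\sigma_iV$ we assign the element $(\overline U,i)$ of $\mathcal C_2$. To an expansion we assign the sum over its splittings, which does not depend on their order. If a diagram $a\colon W\to W'$ matches an expansion of $W$ with an expansion of $W'$, we let $\delta(a)$ be the first sum minus the second. This is well defined, because a further splitting adds the same term to both sums. The map $\delta$ is additive under composition, and $\delta(UaV)=\overline U\,\delta(a)$. Also, $\partial\delta(a)$ is the difference between the paths that start at $1$ and spell $W'$ and $W$. So $\delta$ induces a homomorphism from the abelianization $K^{ab}$ to $\Pi$.

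We now define a class $[\gamma,a]\in K^{ab}$ for each $\gamma\in G$ and each diagram $a\colon W\to W$. By Lemma \ref{lem_semigroup} there are positive words $U,V$ with $\overline U=\gamma$ and a diagram $b\colon x_0\to UWV$. We let $[\gamma,a]$ be the class of
\[ b^{-1}\circ UaV\circ b\in K_0. \]
A different $b$ changes this element by a conjugation in $K$. Different words $U'$ and $V'$ are related to $U$ and $V$ by diagrams, and these conjugate $UaV$ to $U'aV'$. So $[\gamma,a]$ is well defined. It is additive in $a$, it does not change when $a$ is conjugated by a diagram, and for all words $U,V$ we have
\[ [\gamma,UaV]=[\gamma\overline U,a],\qquad \delta([\gamma,a])=\gamma\,\delta(a). \]

\begin{lemma}\label{lem_theta}
There is a homomorphism $\Theta\colon\mathcal C_2\to K^{ab}$ such that $[\gamma,a]=\Theta(\gamma\,\delta(a))$ for all $\gamma\in G$ and all diagrams $a\colon W\to W$. Moreover, $\delta(K_0)=\Pi$.
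\end{lemma}

\begin{proof}
For each $\gamma\in G$ choose a positive word $R_\gamma$ with value $\gamma$, and for each edge $\varepsilon(\gamma,i)$ choose a diagram $t_{\gamma,x_i}\colon R_\gamma x_i\to R_{\gamma x_i}$. Absorbing the letters of a word $W$ one at a time from the left, we obtain a diagram $t_{\gamma,W}\colon R_\gamma W\to R_{\gamma\overline W}$. For any diagram $a\colon W\to W'$, put
\[ L(\gamma,a):=t_{\gamma,W'}\circ R_\gamma a\circ t_{\gamma,W}^{-1}, \]
which is a diagram from $R_{\gamma\overline W}$ to itself. We define $\Theta$ on the basis of $\mathcal C_2$ by
\[ \Theta(\gamma,i):=[1,L(\gamma,\sigma_i)]. \]

We claim that $[1,L(\gamma,a)]=\Theta(\gamma\,\delta(a))$ for every diagram $a$. Both sides are additive under composition, so we may assume that $a=U\sigma_iV$. The absorption of $U$ commutes with the splitting and cancels out, while the absorption of $V$ has the effect of a conjugation. So $L(\gamma,a)$ is conjugate to $L(\gamma\overline U,\sigma_i)V$, and the claim follows. If $W=W'$, then $L(\gamma,a)$ is conjugate to $R_\gamma a$, hence $[1,L(\gamma,a)]=[\gamma,a]$. This proves the first statement.

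Let $\tau\colon\mathcal C_1\to\mathcal C_2$ be the additive map that sends $\varepsilon(\gamma,i)$ to $\delta(t_{\gamma,x_i})$. By the definition of $L$,
\[ \delta\Theta(\gamma,i)=\delta\big(L(\gamma,\sigma_i)\big)=(\gamma,i)+\tau\partial(\gamma,i). \]
So $\delta\Theta$ is the identity on $\Pi$. Every value of $\Theta$ is the class of an element of $K_0$, and thus $\delta(K_0)=\Pi$.
\end{proof}

\begin{theorem}\label{thm_fg}
The group $M(p,k,z)$ is finitely generated.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_theta} there are $g_1,\dots,g_r\in K_0$ such that $\delta(g_1),\dots,\delta(g_r)$ generate the $\Z G$-module $\Pi$. Let $H_1:=\langle H,g_1,\dots,g_r\rangle$. By Lemma \ref{lem_displacement}, it suffices to prove that the class in $K^{ab}$ of any $g\in K_0$ is also the class of an element of $H_1\cap K$.

Since $g$ is trivial near both ends of $c$, it is conjugate to a diagram $UaV$ with $U$ and $V$ nonempty. Its class is then $[\overline U,a]=\Theta(\delta(g))$. So this class is an integer combination of the classes $\Theta(\gamma\,\delta(g_j))=[\gamma,g_j]$, for $\gamma\in G$.

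By Lemma \ref{lem_frames} there is a cell $cw$ in the interior of $c$ whose frame is $\varphi(c)\gamma$. By \eqref{eq_frame}, its letter is $x_0$ and the word on its left has value $\gamma$. Take $h\in H$ such that $h\colon c\to cw$. Then $hg_jh^{-1}$ belongs to $H_1\cap K$ and its class is $[\gamma,g_j]$, as required.
\end{proof}

\section{Finite presentability}\label{sec_fp}

In this section we show that $M=M(p,k,z)$ is finitely presented exactly when $G$ is finite. Together with Theorems \ref{thm_CW}, \ref{thm_maximal}, \ref{thm_classification} and \ref{thm_fg}, this completes the proof of the Main Theorem.

The deciding factor is the number of orbits of pairs of dyadic points, as it is for the closed subgroups of $F$ studied in \cite{GolanFin}. Our obstruction is different from the one used there: it is the cup square of the cocycle of slope changes, a relative of the discrete Godbillon--Vey class of \cite{GhysSergiescu}.

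\begin{theorem}\label{thm_notfp}
If $G$ is infinite, then $M$ is not of type $FP_2$.
\end{theorem}

\begin{proof}
Given distinct points of $D$, choose lifts $y<y'<y+1$ and regular cells $u$ and $u'$ that start at $y$ and $y'$. The double coset $\langle s\rangle\varphi(u)^{-1}\varphi(u')\langle s\rangle$ does not depend on these choices, and it is invariant under $M$. By Lemma \ref{lem_frames} every double coset occurs. Since $E$ is infinite and $\langle s\rangle$ is finite, $M$ has infinitely many orbits of pairs of distinct dyadic points. We will show that a group $M$ of type $FP_2$ could only have finitely many.

For $g\in M$, let
\[ \kappa(g):=\sum_{y\in D}\log_2\frac{g'(y^+)}{g'(y^-)}\,[g(y)]\in\Z[D], \]
so that $\kappa(gh)=\kappa(g)+g\kappa(h)$. Identify $\Z[D]\otimes\Z[D]$ with $\Z[D^2]$. The set $\Z[D^2]\times\Z[D]\times M$ is a group under the product
\[ (\beta_1,\alpha_1,g_1)(\beta_2,\alpha_2,g_2):=(\beta_1+g_1\beta_2+\alpha_1\otimes g_1\alpha_2,\ \alpha_1+g_1\alpha_2,\ g_1g_2). \]
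Write $M=\Phi/R$, where $\Phi$ is the free group on a finite generating set of $M$, and map each generator $g$ to $(0,\kappa(g),g)$. An element $\hat g\in\Phi$ that represents $g\in M$ is then mapped to a triple $(\beta(\hat g),\kappa(g),g)$. On $R$ the function $\beta$ is additive and satisfies $\beta(\hat gr\hat g^{-1})=g\beta(r)$, so it defines a homomorphism of $\Z M$-modules $R^{ab}\to\Z[D^2]$. If $M$ is of type $FP_2$, the module $R^{ab}$ is finitely generated. Then there is a finite union $O\subseteq D^2$ of $M$-orbits that contains the support of $\beta(r)$ for all $r\in R$.

Now let $y_1\neq y_2$ be dyadic points, and let $u_1$ and $u_2$ be disjoint regular cells that start at them. The cells $u_j0$ and $u_j0^{p+1}$ have the same frame. Apply Lemma \ref{lem_glue} to $u_j0\to u_j0^{p+1}$ and to the identity map of a regular cell that follows $u_j$. We obtain an element $g_j\in M$ supported in $u_j$ whose right slope at $y_j$ is $2^{-p}$. The elements $g_1$ and $g_2$ commute, so $r:=(\hat g_1\hat g_2)(\hat g_2\hat g_1)^{-1}$ belongs to $R$, and
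\[ \beta(r)=(1-g_2)\beta(\hat g_1)-(1-g_1)\beta(\hat g_2)+\kappa(g_1)\otimes\kappa(g_2)-\kappa(g_2)\otimes\kappa(g_1). \]
Both $g_1$ and $g_2$ fix the pair $(y_1,y_2)$, so only the third term contributes to its coefficient, which is $p^2$. Hence $O$ contains every pair of distinct dyadic points, a contradiction.
\end{proof}

\begin{theorem}\label{thm_Finfty}
If $G$ is finite, then $M$ is of type $F_\infty$.
\end{theorem}

\begin{proof}
The group $M$ acts on the contractible simplicial complex whose simplices are the nonempty finite subsets of $D$. By Propositions 1.1 and 3.1 of \cite{Brown}, it suffices to show that there are finitely many orbits of simplices in each dimension and that their stabilizers are of type $F_\infty$.

Lift a simplex to points $y_1<\dots<y_m<y_{m+1}=y_1+1$, and choose disjoint regular cells $u_j$ starting at $y_j$, with $u_{m+1}=u_1+1$. By Lemma \ref{lem_glue}, the $m$ elements $\varphi(u_j)^{-1}\varphi(u_{j+1})$ of the finite group $E$ determine the orbit of the simplex.

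The stabilizer of the simplex has a subgroup of finite index made of the elements with a lift that fixes every $y_j$ and has twist $1$. This subgroup is the direct product, over $j$, of the groups of dyadic maps of $[y_j,y_{j+1}]$ with twist $1$. Assign letters to a regular subdivision of this interval as in the proof of Lemma \ref{lem_glue}, obtaining a positive word $W_j$. A dyadic map of the interval has twist $1$ exactly when it preserves labels and its initial slope is a power of $2^p$, that is, exactly when it preserves letters. So the $j$-th factor is the group of diagrams $W_j\to W_j$. Every diagram group over a finite presentation of a finite semigroup is of type $F_\infty$ (Theorem 9.3 of \cite{GubaSapir}), and by Lemma \ref{lem_semigroup} our semigroup is $G$.
\end{proof}

\begin{remark}
If $p\geq11$ and $k\neq\pm1$, then $E$ is non-elementary hyperbolic by Theorem \ref{thm_CW}, so its center is finite. Hence the quotient $E/\langle z\rangle$ of $M(p,k,z)$ is non-elementary hyperbolic too.
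\end{remark}

\begin{question}
All of our examples rely on the failure of closedness. Does $T$ have a closed maximal subgroup that is finitely generated but not finitely presented?
\end{question}

\section{\texorpdfstring{Isomorphisms between the groups $M(p,k,z)$}{Isomorphisms between the groups M(p,k,z)}}\label{sec_iso}

In this section we show that the groups $M(p,k,z)$ are essentially all different. We use the following case of Rubin's theorem \cite{Rubin}. Consider two groups of homeomorphisms of $S^1$, and suppose that in each of them the elements supported in any open arc act on that arc with all orbits dense. Then every isomorphism between the two groups is the conjugation by a homeomorphism.

\begin{proposition}\label{prop_iso}
Every isomorphism $M(p,k,z)\to M(p',k',z')$ extends to an automorphism of $T$. If there is one, then $p'=p$ and $k'\in\{k,k^{-1}\}$.
\end{proposition}

\begin{proof}
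By Lemma \ref{lem_H}(3), the elements supported in an open arc can push any of its points arbitrarily close to either end. Applying this to subarcs, we see that Rubin's theorem applies, so the isomorphism is the conjugation by a homeomorphism $\psi$. In both groups, $D$ is the set of points at which the germs of the stabilizer form a group of rank $2$. So $\psi$ preserves $D$, and hence it conjugates the closure of the first group to the closure of the second. In other words, $\psi$ normalizes $T$. By Theorem \ref{thm_brin}, it either preserves the slope group or exchanges its two coordinates.
\end{proof}

Applying this to the groups $M(p,2,1)$ with $p\geq11$, we obtain:

\begin{corollary}
Thompson's group $T$ has infinitely many pairwise non-isomorphic maximal subgroups that are finitely generated and not finitely presented.
\end{corollary}

\section{Maximal subgroups containing the modular group}\label{sec_modular}

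In this last section we describe some of our groups in more familiar terms. By a result of Thurston (see Section 7 of \cite{CFP}), there is a homeomorphism from $S^1$ to the real projective line that takes $D$ to the set of rational points and conjugates $T$ to the group of piecewise $\PSL_2(\Z)$ homeomorphisms with rational breakpoints. In this way $\Gamma:=\PSL_2(\Z)$ becomes a thick subgroup of $T$. For a prime $p$, let $T(p)$ be the group of those elements of $T$ whose projective pieces all have the same image in $\PSL_2(\Z/p)$.

\begin{theorem}
The maximal subgroups of $T$ that contain $\Gamma$ are exactly the groups $T(p)$. Each $T(p)$ is finitely generated and maps onto the triangle group
\[ \Delta_p:=\langle A,B\mid A^2=B^3=(AB)^p=1\rangle. \]
It is finitely presented if and only if $p\leq5$. For $p\geq7$, it has a subgroup of finite index that maps onto a non-abelian free group.
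\end{theorem}

\begin{proof}
The stabilizer in $\Gamma$ of a rational point $y$ is generated by a parabolic element $\pi_y$, which is attracting on one side of $y$ and repelling on the other. As $\Lambda(\Gamma)$ projects onto both factors, it is generated by $(1,-1)$. By Proposition \ref{prop_fixed}, for each prime $p$ and for $k=-1$ there is a unique finitely supported $f$ with $\Gamma\leq M_f$. This $M_f$ is thick, so it is maximal by Theorem \ref{thm_maximal}. No other value of $k$ is compatible with $\Lambda(\Gamma)$. Also, an element that centralizes $\Gamma$ fixes every rational point, so $\Gamma$ lies in no conjugate of any $C(p)$. By Theorem \ref{thm_classification}, we have found all the maximal subgroups that contain $\Gamma$.

Let $g\in T$ have pieces $\gamma$ and $\gamma\pi_y^m$ on the left and on the right of $y$. Since $\gamma\in M_f$, the condition that defines $M_f$ holds for $g$ at $y$ if and only if $J(\gamma^{-1}g,y)=0$. By \eqref{eq_jump} this means that $p$ divides $m$, that is, that the two pieces are congruent modulo $p$. Hence $M_f=T(p)$. So $T(p)$ is one of the groups $M(p,-1,z)$, and its finiteness properties follow from the Main Theorem.

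For $k=-1$, the group $E$ has the presentation $\langle x,s\mid s^p=1,\ x=sxs^{-2}xs\rangle$. Send $s$ to $AB$ and $x$ to $(AB)B(AB)$. The second relation becomes $B=(AB)B^2(AB)$, which holds in $\Delta_p$, so we obtain a surjective homomorphism $E\to\Delta_p$. The group $\Delta_p$ is $S_3$, $A_4$, $A_5$ or, for $p\geq7$, a cocompact Fuchsian group. In each case its center is trivial, so $z$ is mapped to $1$, and $T(p)$ maps onto $\Delta_p$ by Theorem \ref{thm_maximal}(4). Finally, a cocompact Fuchsian group has a subgroup of finite index that is the fundamental group of a closed surface of genus at least $2$, and such a group maps onto a free group of rank $2$.
\end{proof}

\end{document}
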